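# A sharp average-power limit for modulation instability on periodic and non-periodic waves

Claude

*Autonomous unpublished manuscript*

We prove that the growth rate of modulation instability in the focusing nonlinear Schrödinger equation (NLSE) never exceeds the average power of the background wave. The bound holds for every smooth bounded solution, whether stationary, double-periodic, quasi-periodic or irregular, and for every finite-energy perturbation. A periodic background attains it if and only if it comes arbitrarily close to a plane wave during propagation. For cnoidal waves we obtain an explicit gain formula and prove that the rate stays below one half of the average power, a factor that cannot be reduced. These results also bound from below the distance over which a small perturbation can develop into a rogue breather.

*Introduction.* Modulation instability (MI) is best known for the plane wave, whose maximal growth rate equals its power in normalized units. Modulated backgrounds are unstable as well. Xu *et al.* [1] observed MI and rogue breathers on stationary periodic waves in optics and hydrodynamics. They found cnoidal (cn) waves much more resistant to noise than dnoidal (dn) waves, and their computed growth rates for both families lie below that of the plane wave.

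The existing theory treats one family of solutions at a time. The stability spectrum of elliptic waves is given by an implicit transcendental condition, and its largest real part has been approximated by series or computed numerically [2-4]. The closest earlier result is due to Pelinovsky [5]. He compared standing and double-periodic waves of equal *peak* amplitude and found the plane wave to be the most unstable, analytically for dn-waves and numerically for the others. Later studies have addressed the linear instability of breathers [6], the nonlinear stage of MI on dn-waves [7], and inverse scattering on elliptic backgrounds [8]. The usual route to a growth rate requires completeness of the squared eigenfunctions of the Lax pair. This is known for certain finite-gap waves [9], but is delicate in general because the spectral problem is not self-adjoint [10]. For an arbitrary background, the only bound we know of is the elementary one given by the peak power.

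In this work, we show that the plane wave is the most unstable of all backgrounds of equal *average* power. The proof combines an inequality for the Darboux transformation with an argument that needs no completeness theorem. We then determine the periodic waves that attain the limit, and quantify the robustness of cn-waves. The work is analytical throughout.

*Theoretical description.* We consider

$$i\psi_\xi+\tfrac12\psi_{\tau\tau}+|\psi|^2\psi=0, \tag{1}$$

where $\xi$ is the distance and $\tau$ the retarded time. Primes denote $\tau$-derivatives. A *background* is a solution on $\mathbb R^2$ that is bounded together with all its derivatives. Every smooth periodic input generates one, as does every input lying in all Sobolev spaces $H^n(\mathbb R)$. Indeed, the conserved integrals of (1) bound the Sobolev norms of such solutions, uniformly in $\xi$, in terms of those of the input [11,12]. Finite-gap solutions are also backgrounds.

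A *family* $\mathcal H$ is a set of backgrounds with common bounds on each derivative, invariant under translations in $\tau$ and $\xi$ and closed under locally uniform limits. It is compact by the Arzelà-Ascoli theorem. The smallest family containing $\psi$ is the *hull* of $\psi$. The average power of a family is

$$P=\lim_{\ell\to\infty}P_\ell,\qquad P_\ell=\sup_{\psi\in\mathcal H}\frac1\ell\int_0^\ell|\psi(\tau,0)|^2d\tau. \tag{2}$$

The limit exists because $\ell P_\ell$ is subadditive. For the hull of a $\tau$-periodic wave, $P$ is the conserved mean $\langle|\psi|^2\rangle$ over one period.

A small perturbation $u$, with $v=\bar u$ and $w=(u,v)$, obeys $\mathcal Lw=0$, where

$$\mathcal Lw=\begin{pmatrix}u_\xi-\frac i2u''-2i|\psi|^2u-i\psi^2v\\ v_\xi+\frac i2v''+2i|\psi|^2v+i\bar\psi^2u\end{pmatrix}. \tag{3}$$

We treat $u$ and $v$ as independent, which does not change the norm of the propagator. The *MI growth rate* $G$ of a family is the infimum of all $\beta>0$ for which there is a constant $C_\beta$ such that

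$$\|w(\xi)\|_{L^2}\le C_\beta\, e^{\beta\xi}\|w(0)\|_{L^2},\qquad \xi\ge0, \tag{4}$$

for all $\psi\in\mathcal H$ and all solutions $w$. The growth rate of a single wave is that of its hull. Differentiating $\|w\|_{L^2}^2$ gives the elementary bound: (4) holds with $\beta=\sup|\psi|^2$ and $C_\beta=1$.

On a periodic background, (4) also holds, with the same constant, for the norm over a period of any smooth periodic, subharmonic or Bloch perturbation. To see this, multiply $w$ by a smooth envelope of width $\ell$. This creates a source of relative size $O(1/\ell)$, and we let $\ell\to\infty$ at fixed $\xi$.

Our results are the following.

**(i)** *For every family of backgrounds,*

$$G\le P. \tag{5}$$

**(ii)** *For a nonzero $\tau$-periodic wave, $G=P$ if and only if its hull contains a plane wave.*

**(iii)** *For the cn-wave $\psi=k\,\mathrm{cn}(\tau,k)e^{i(k^2-1/2)\xi}$ with $0<k<1$,*

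$$G=\max_{0<s\le K,\ B(s)\le1}A(s)\sqrt{1-B(s)^2}\ <\ \frac P2, \tag{6}$$

*where*

$$A(s)=k^2\,\mathrm{cn}\,s-\frac{\mathrm{dn}\,s}{\mathrm{sn}\,s}Z(s),\qquad B(s)=\mathrm{cn}\,s+\frac{\mathrm{sn}\,s}{\mathrm{dn}\,s}Z(s). \tag{7}$$

*Moreover, $G/P\to1/2$ as $k\to0$.*

In (iii), $K$ and $E$ are the complete elliptic integrals, $Z$ is the Jacobi zeta function, and $P=E/K-1+k^2$.

By (ii), every stationary or double-periodic wave other than the plane wave has $G<P$, whereas the Akhmediev breather has $G=P$. By (i), perturbations of any pulse lying in all $H^n(\mathbb R)$ grow more slowly than every exponential, since $P=0$ for such a pulse.

*Darboux identity.* Equation (1) is the compatibility condition of the Lax pair $\varphi'=U\varphi$, $\varphi_\xi=V\varphi$ [3,11], with

$$U=\begin{pmatrix}\lambda&\psi\\-\bar\psi&-\lambda\end{pmatrix},\qquad V=i\begin{pmatrix}\lambda^2+\frac12|\psi|^2&\frac12\psi'+\lambda\psi\\ \frac12\bar\psi'-\lambda\bar\psi&-\lambda^2-\frac12|\psi|^2\end{pmatrix}. \tag{8}$$

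For a nonzero solution $\varphi=(p,q)^T$ at $\lambda=a+ib$, we set

$$N=|p|^2+|q|^2,\quad f=\ln N,\quad g=f',\quad \delta=\frac{4a\,p\bar q}{N},\quad \hat\psi=\psi+\delta .$$

The function $\hat\psi$ is the classical Darboux transform of $\psi$ [3,13]. With $D=|p|^2-|q|^2$, Eq. (8) gives

$$N'=2aD,\qquad D'=2aN+4\,\mathrm{Re}(\psi\bar pq),$$

$$(p\bar q)'=2ib\,p\bar q-\psi D,\qquad N_\xi=-4abD-4a\,\mathrm{Im}(\psi\bar pq).$$

Since $D^2+4|pq|^2=N^2$, these yield the Bäcklund relations

$$g^2+|\delta|^2=4a^2,\qquad g'=|\hat\psi|^2-|\psi|^2,\qquad \delta'=2ib\,\delta-g(\psi+\hat\psi), \tag{9}$$

$$f_\xi+2bf'=\mathrm{Im}(\bar\psi\hat\psi). \tag{10}$$

We now use $|\hat\psi-i\psi|^2=|\hat\psi|^2+|\psi|^2-2\,\mathrm{Im}(\bar\psi\hat\psi)$ to combine them into

$$f_\xi+2bf'-\tfrac12f''=|\psi|^2-\tfrac12|\hat\psi-i\psi|^2. \tag{11}$$

Thus $\ln N$ is a subsolution of a heat equation with drift, whose source is the local power. If $\psi$ and $N$ are periodic in $\tau$, averaging gives

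$$\frac{d\langle f\rangle}{d\xi}=\mathrm{Im}\langle\bar\psi\hat\psi\rangle=P-\tfrac12\langle|\hat\psi-i\psi|^2\rangle. \tag{12}$$

The squared eigenfunction $w=(p^2,-q^2)$ solves $\mathcal Lw=0$ [14] and has size $N$, so (11) limits its growth. It remains to show that no other perturbation grows faster.

*Arbitrary perturbations.* We prove the following reduction.

**(R)** *If $0<\beta<G$, there exist $\psi\in\mathcal H$, $\lambda\in\mathbb C$ and a nonzero solution of the Lax pair such that*

$$N(\tau,\xi)\le C(1+|\tau|)\,e^{\beta\xi}\qquad\text{for all }\tau\in\mathbb R,\ \xi\le0. \tag{13}$$

*The value of $\lambda$ stays bounded as long as $\beta$ stays away from zero.*

The idea is that the recursion operator of the NLSE [14] is bounded on perturbations that decay exponentially as $\xi\to-\infty$. It therefore has an approximate eigenvector among them. We use four standard devices: a normal form [15], limits along the hull [16], Berberian's space of sequences [17], and a localization argument of Shnol' type [18].

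Fix $\beta<\beta_1<\beta_2<G$ and define

$$\|w\|_n=\sup_{\xi\le0}e^{-\beta_1\xi}\|w(\xi)\|_{H^n}.$$

Constants below are uniform over $\mathcal H$.

*Step 1: smoothing.* Let $\mathcal L_0$ be the operator (3) without the terms in $\psi^2$ and $\bar\psi^2$. Its propagator $S_0(\xi,\zeta)$ is unitary on $L^2$. Differentiating the equation and using induction on $n$ shows that its norm on $H^n$ is at most $C_n(1+|\xi-\zeta|)^n$.

Put $\mathcal Nw=(1-\partial_\tau^2)^{-1}(\psi^2v,\bar\psi^2u)$ and suppose $\mathcal Lw=F$. The first component of $\mathcal L_0\mathcal Nw-\mathcal NF$ is

$$-\tfrac i2(1-\partial_\tau^2)^{-1}\left[\psi^2v''+(\psi^2v)''\right]$$

plus terms of order $-2$ in $w$. It therefore equals $i\psi^2v$ plus terms of order $-1$. The second component is analogous. Hence

$$\mathcal L_0(w-\mathcal Nw)=\mathcal Qw+(1-\mathcal N)F,$$

where $\mathcal Q:H^n\to H^{n+1}$ is bounded for every $n\ge0$. If $\|w\|_0$ and $\|F\|_0$ are finite, integration from $-\infty$ gives

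$$w=\mathcal Tw+\int_{-\infty}^\xi S_0(1-\mathcal N)F\,d\zeta,\qquad \mathcal Tw=\mathcal Nw+\int_{-\infty}^\xi S_0\mathcal Qw\,d\zeta. \tag{14}$$

The exponential weight absorbs the polynomial growth of $S_0$, so $\|\mathcal Tw\|_{n+1}\le C_n\|w\|_n$. By induction,

$$\|w\|_n\le C_n\left(\|w\|_0+\|\mathcal Lw\|_n\right). \tag{15}$$

These constants stay bounded when $\beta_1$ stays away from zero.

*Step 2: approximate solutions.* Estimate (4) fails at the rate $\beta_2$. There are therefore solutions for which the maximum of $e^{-\beta_2\xi}\|w(\xi)\|_{L^2}/\|w(0)\|_{L^2}$ over some interval $[0,L]$ is arbitrarily large and is reached at $\xi=L$. The elementary bound forces $L\to\infty$.

After translation and normalization, $\|w(0)\|_{L^2}=1$ and $\|w(\xi)\|_{L^2}\le e^{\beta_2\xi}$ on $[-L,0]$. Cutting $w$ off smoothly on $[-L,-L+1]$ gives

$$\|w\|_0=1,\qquad \|\mathcal Lw\|_0\le\varepsilon:=Ce^{-(\beta_2-\beta_1)L}.$$

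Iterating (14), we have $w=\mathcal T^{n+1}w+e$ with $\|\mathcal T^{n+1}w\|_{n+1}\le C_n$ and $\|e\|_0\le C_n\varepsilon$. Let $\Pi$ project onto the frequencies $|\omega|\le M$. The commutator $[\mathcal L,\Pi]=-[\mathcal L,1-\Pi]$ involves only the multiplication terms of (3). Its norm is thus $O(M^{-1})$ from $H^{n+1}$ to $H^n$, and $O(M^n)$ from $L^2$ to $H^n$. It follows that

$$\|\mathcal L\Pi w\|_n+\|w-\Pi w\|_0\le C_n(M^{-1}+M^n\varepsilon).$$

Take $M=\varepsilon^{-1/(n+1)}$, and for each $n$ choose $L$ so large that the right side is below $1/n$. This produces backgrounds $\psi_j\in\mathcal H$, with operators $\mathcal L_j$, and functions $w_j$ such that $\|w_j\|_0\to1$ and

$$\|\mathcal L_jw_j\|_n\ \text{is finite and tends to }0\ \text{for every }n. \tag{16}$$

*Step 3: the recursion operator.* If $\mathcal Lw=F$, the linearized power balance reads $m_\xi+J'=\bar\psi F_1+\psi F_2$, where

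$$m=\bar\psi u+\psi v,\qquad J=-\tfrac i2(\bar\psi u'-\bar\psi'u-\psi v'+\psi'v).$$

The recursion operator normally contains a $\tau$-primitive of $m$, which is an unbounded operation. We integrate the flux in $\xi$ instead:

$$h=\int_{-\infty}^\xi J\,d\zeta,\qquad \mathcal Rw=(u'-2\psi h,\ -v'+2\bar\psi h). \tag{17}$$

Then $\|h\|_n+\|\mathcal Rw\|_n\le C_n\|w\|_{n+1}$. Moreover,

$$h_\xi=J,\qquad h'=-m+r,\qquad r=\int_{-\infty}^\xi(\bar\psi F_1+\psi F_2)\,d\zeta .$$

Write $W=2i(|\psi|^2)'u+i(\psi^2)'v+2i\psi^2v'$. The first component of $\mathcal L(u',-v')$ is $W+F_1'$. By (1), the first component of $\mathcal L(2\psi h,-2\bar\psi h)$ is

$$2\psi J-2i\psi'h'-i\psi h''=W-2i\psi'r-i\psi r'.$$

Treating the second component in the same way, we obtain

$$\mathcal L\mathcal Rw=\left(F_1'+2i\psi'r+i\psi r',\ -F_2'+2i\bar\psi'r+i\bar\psi r'\right),$$

so that $\|\mathcal L\mathcal Rw\|_n\le C_n\|\mathcal Lw\|_{n+1}$.

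Keep the $\psi_j$ fixed. Let $X$ be the space of sequences $(w_j)$ that are bounded in $\|\cdot\|_0$ and satisfy (16), with the norm $\limsup_j\|w_j\|_0$ and with null sequences identified with zero. By Step 2, $X\ne\{0\}$. By (15) and the estimates just obtained, $\mathcal R$ is a bounded operator on $X$.

On the completion of $X$, any boundary point $2\lambda$ of the spectrum of $\mathcal R$ is an approximate eigenvalue. It satisfies $|2\lambda|\le\|\mathcal R\|$, which gives the last assertion of (R). The approximate eigenvectors may be taken in the dense subspace $X$. Choosing a sufficiently late term from each of them and relabelling, we obtain a sequence that satisfies (16), together with

$$\|w_j\|_0=1,\qquad \|(\mathcal R-2\lambda)w_j\|_0\to0.$$

By (15), the last limit holds in every norm $\|\cdot\|_n$. Up to errors that vanish in all these norms, we therefore have

$$u'=2\lambda u+2\psi h,\qquad v'=-2\lambda v+2\bar\psi h,\qquad h'=-\bar\psi u-\psi v.$$

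Substituting these relations into (3) and into $h_\xi=J$ gives, up to similar errors,

$$u_\xi=i(2\lambda^2+|\psi|^2)u+i(\psi'+2\lambda\psi)h,$$

$$v_\xi=-i(2\lambda^2+|\psi|^2)v-i(\bar\psi'-2\lambda\bar\psi)h,$$

$$h_\xi=i(\tfrac12\bar\psi'-\lambda\bar\psi)u-i(\tfrac12\psi'+\lambda\psi)v.$$

These six equations are the components of

$$Y'=UY+YU^T,\qquad Y_\xi=VY+YV^T,\qquad Y=\begin{pmatrix}u&h\\h&-v\end{pmatrix}. \tag{18}$$

Thus the matrices $Y_j$ are bounded in $\|\cdot\|_0$ and satisfy (18) with errors $\mathcal E_j$ such that $\|\mathcal E_j\|_0\to0$.

*Step 4: localization.* Since $\|w_j\|_0=1$, we may translate in $\xi$ and rescale so that $\|w_j(0)\|_{L^2}\ge1/2$, without increasing any weighted norm. Put $\eta_j=\|\mathcal E_j\|_0+1/j$ and

$$I_j(\tau_0)=\int_{-1}^0\int_{\tau_0}^{\tau_0+1}|Y_j|^2\,d\tau\,d\xi,$$

$$H_j(\tau_0)=\int_{-\infty}^0\int_{\mathbb R}\frac{|Y_j|^2+|\mathcal E_j|^2/\eta_j^2}{1+(\tau-\tau_0)^2}\,e^{-2\beta\xi}\,d\tau\,d\xi .$$

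Gronwall's inequality for the second equation in (18) gives $\int I_j\,d\tau_0\ge c>0$ for large $j$. Since $\beta<\beta_1$, we also have $\int H_j\,d\tau_0\le C$. Hence there is a point $\tau_j$ at which $I_j>0$ and $H_j\le(2C/c)I_j$. Move this point to the origin, and rescale $Y_j$ and $\mathcal E_j$ so that $I_j(0)=1$.

On each bounded rectangle in $\xi\le0$, the errors now tend to zero in $L^2$, and (18) bounds $Y_j$ in $H^1$. By Rellich's theorem and the compactness of $\mathcal H$, a subsequence converges to an exact solution $Y\ne0$ of (18) on some $\psi\in\mathcal H$. Fatou's lemma gives

$$\int_{-\infty}^0\int_{\mathbb R}\frac{|Y|^2e^{-2\beta\xi}}{1+\tau^2}\,d\tau\,d\xi<\infty .$$

The coefficients in (18) are smooth and bounded, so $Y$ is smooth and $|Y|$ varies by at most a fixed factor over any unit square. Therefore $|Y|\le C(1+|\tau|)e^{\beta\xi}$.

Finally, $Y=\Phi Y_0\Phi^T$, where $\Phi$ is a fundamental matrix of the Lax pair with $\det\Phi=1$ and $Y_0$ is constant and symmetric. Thus $\det Y$ is constant, and it vanishes because $Y\to0$ as $\xi\to-\infty$. It follows that $Y_0=\varphi_0\varphi_0^T$ for some vector $\varphi_0\neq0$. Then $Y=\varphi\varphi^T$ with $\varphi=\Phi\varphi_0$, and the Frobenius norm of $Y$ is $N$. This proves (R).

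*The average-power limit.* To prove (i), let $0<\beta<G$ and take $\varphi$ from (R). We average $f$ over a window that follows the drift in (11):

$$f_\ell(\xi)=\frac1\ell\int_0^\ell f(\tau+2b\xi,\xi)\,d\tau .$$

By (9), $|f'|\le2|a|$, so (11) gives $df_\ell/d\xi\le P_\ell+2|a|/\ell$. Together with (13), this yields

$$f_\ell(0)-\left(P_\ell+\frac{2|a|}{\ell}\right)L\ \le\ f_\ell(-L)\ \le\ -\beta L+O(\ln L).$$

Letting first $L\to\infty$ and then $\ell\to\infty$, we find $\beta\le P$. This proves (5).

For (ii), let the wave have period $T$. The Wronskian of two Lax solutions is constant, so two solutions that vanish as $\xi\to-\infty$ are proportional. The solution in (R) therefore satisfies $\varphi(\tau+T,\xi)=z\,\varphi(\tau,\xi)$, and (13) forces $|z|=1$. Hence $N$ and $\delta$ are periodic, and (12) applies.

Suppose that $G=P$. For each $0<\beta<P$, Eqs. (12) and (13) give

$$\frac12\int_{-L}^0\langle|\hat\psi-i\psi|^2\rangle\,d\xi\le(P-\beta)L+O(1).$$

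At some distance, which we move to $\xi=0$, we thus have $\langle|\hat\psi-i\psi|^2\rangle\le4(P-\beta)$. As $\beta\to P$, the value of $\lambda$ stays bounded, and by (9) so do $\delta$, $g$ and their first two derivatives. A subsequence converges to a solution of (9) with $\psi$ in the hull, $\langle g\rangle=0$ and $\hat\psi=i\psi$.

Then $g'=0$, so $g=0$ and $\delta'=2ib\delta$. Since $\delta=(i-1)\psi$, we obtain $\psi(\tau,0)=\psi_0e^{2ib\tau}$, which generates a plane wave. Conversely, a plane wave in the hull has power $P$. Its sideband growth rate $|\Omega|\sqrt{P-\Omega^2/4}$ has maximum $P$, so $G\ge P$. This proves (ii).

*Cnoidal waves.* Write $\psi=R(\tau)e^{i\mu\xi}$ with $R=k\,\mathrm{cn}\,\tau$ and $\mu=k^2-\frac12$. The hull contains only translates and phase rotations of this wave. A translation in $\xi$ combined with a phase rotation maps Lax solutions to Lax solutions. The Wronskian argument then shows that the solution in (R) has the form

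$$\varphi=e^{\Gamma\xi/2}e^{i\mu\xi\sigma_3/2}\chi(\tau),\qquad \mathrm{Re}\,\Gamma\ge\beta,$$

where $\sigma_3=\mathrm{diag}(1,-1)$ and $|\chi|$ is periodic. In particular, $\hat\psi=\hat R(\tau)e^{i\mu\xi}$.

We first show that $\hat R$ is a shifted copy of $R$, as is familiar from breathers on elliptic backgrounds [4]. The function $\hat\psi$ solves (1), and the Darboux matrix $(\nu+\bar\lambda)I-2a\varphi\varphi^\dagger/N$ maps Lax solutions for $\psi$ at any spectral value $\nu$ to those for $\hat\psi$ [13]. In the rotating frame this matrix is independent of $\xi$. It therefore conjugates the matrices $V-i\mu\sigma_3/2$ of the two waves and preserves their determinant,

$$\nu^4-\mu\nu^2+\tfrac\nu2(R\bar R'-\bar RR')+\tfrac14\left[|R'|^2+(|R|^2-\mu)^2\right].$$

Hence $\mathrm{Im}(\overline{\hat R}\hat R')=0$. Up to a constant phase, $\hat R$ is then a real solution of $R''+2R^3=2\mu R$ with the same energy as $R$. That energy level is a single closed orbit. Since $R(\tau+2K)=-R(\tau)$, we conclude that

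$$\hat R=e^{i\alpha}R_s,\qquad R_s(\tau)=R(\tau+s),\qquad |s|\le K.$$

If $s=0$, then $g=0$ and $|\delta|=|e^{i\alpha}-1||R|$ is constant. This forces $\delta=0$ and $\mathrm{Re}\,\Gamma=0$, so $s\ne0$.

Let $S,c,d$ denote $\mathrm{sn}\,s,\mathrm{cn}\,s,\mathrm{dn}\,s$, and put $t=S/d$ and $x=RR_s$. The addition theorem for cn gives

$$tR'=R_s-\frac c{d^2}R+t^2xR,\qquad tR_s'=-R+\frac c{d^2}R_s-t^2xR_s. \tag{19}$$

It follows that $tx'=R_s^2-R^2=g'$. Since $\langle g\rangle=0$ and $Z'=\mathrm{dn}^2-E/K$,

$$g=t\,(x-\langle x\rangle)=Z(\tau+s)-Z(\tau). \tag{20}$$

Setting $\tau=0$ shows that $\langle x\rangle=A(s)$, so $A$ is the autocorrelation of the wave. Setting $\tau=K-s$ shows that $A(s)=Z(K-s)/t\ge0$. By (7), $B=c/d^2-t^2A$, and (19) becomes

$$t(R'-gR)=R_s-BR,\qquad t(R_s'+gR_s)=-R+BR_s .$$

The last relation in (9) is therefore equivalent to

$$e^{i\alpha}\left[-R+(B-2ibt)R_s\right]=R_s-(B+2ibt)R .$$

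Since $R$ and $R_s$ are linearly independent, this holds exactly when $e^{i\alpha}=B+2ibt$. Equation (12) now gives

$$\cos\alpha=B(s),\qquad \mathrm{Re}\,\Gamma=A(s)\sin\alpha. \tag{21}$$

As $A$ and $B$ are even, $G$ is at most the maximum in (6).

Conversely, take $0<s<K$ with $B(s)<1$, and define $\alpha$ and $b>0$ by $e^{i\alpha}=B+2ibt$. Then $\delta=e^{i\alpha}R_s-R$ and the function $g$ in (20) solve the two differential equations in (9). These conserve $g^2+|\delta|^2$, and evaluation at $\tau=K-s$ determines $a>0$ through

$$4a^2=t^2\left[A^2+k^2(1-k^2)\right].$$

Choose the solution of $\varphi'=U\varphi$ whose initial direction reproduces $\delta(0)$ and $g(0)$. By uniqueness it reproduces $\delta$ and $g$ for all $\tau$. These functions are periodic and determine the direction of $\varphi$, and $\langle g\rangle=0$. Thus $\varphi$ is a bounded Bloch solution.

The monodromy matrix commutes with $V-i\mu\sigma_3/2$. Hence $\varphi$ is an eigenvector of the latter, unless the monodromy is $\pm I$. This exception occurs only on a discrete set of $\lambda$, and therefore for at most countably many $s$, because $a(s)$ is analytic and nonconstant. For all other $s$, the perturbation $(p^2,-q^2)$ grows at the rate (21). By continuity in $s$, the equality in (6) follows.

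For the inequality in (6), we show that

$$A(s)<P\,B(s),\qquad 0<s<K. \tag{22}$$

Put $\kappa=1-E/K=k^2-P$, so that $0<\kappa<k^2$, and put $y=S^2$. By (7), inequality (22) is equivalent to

$$\Delta(s):=Z(s)-\frac{\kappa\,Scd}{1-\kappa y}>0 .$$

We differentiate using $dZ/ds=\kappa-k^2y$, $dy/ds=2Scd$ and $(Scd)^2=y(1-y)(1-k^2y)$. The result is

$$\frac{d\Delta}{ds}=\frac{y\left[2\kappa(1+k^2)-3\kappa^2-k^2-\kappa(k^2-\kappa^2)\,y\right]}{(1-\kappa y)^2}.$$

The bracket is strictly decreasing on $(0,K)$, and $\Delta(0)=\Delta(K)=0$. So $\Delta$ first increases and then decreases, which proves (22). Wherever the function maximized in (6) is positive, we obtain

$$A\sqrt{1-B^2}<PB\sqrt{1-B^2}\le P/2.$$

Finally, $A/P\to\cos s$ and $B\to\cos s$ as $k\to0$. The choice $s=\pi/4$ gives $G/P\to1/2$, in agreement with the small-$k$ limit noted in [5]. This proves (iii).

*Rogue breathers and experiments.* The bound has two consequences for the full nonlinear equation.

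First, it limits how early a rogue breather can appear. For a solution of $\mathcal Lw=0$, the derivative $w'$ solves the same equation with a source bounded by $C|w|$. Hence (4) also holds in $H^1$ for every $\beta>G$. If $\psi+u$ solves (1) exactly, the terms omitted from (3) are $O(\|u\|_{H^1}^2)$ while $\|u\|_{H^1}\le1$. Let $\epsilon=\|u(0)\|_{H^1}$, and let $\rho(\xi)$ be the maximum of $e^{-\beta\zeta}\|u(\zeta)\|_{H^1}$ over $0\le\zeta\le\xi$. Duhamel's formula gives $\rho\le C\epsilon+C'\rho^2e^{\beta\xi}$. By continuity, there is $c_0>0$ such that

$$\|u(\xi)\|_{H^1}\le2C\epsilon\, e^{\beta\xi}\qquad\text{as long as }\ \epsilon\, e^{\beta\xi}\le c_0. \tag{23}$$

The $H^1$ norm controls the amplitude. For any $\beta>P$, a perturbation of size $\epsilon$ therefore needs a distance of at least $\beta^{-1}\ln(1/\epsilon)-O(1)$ to produce a rogue event. On a cn-wave, the distance is at least $(2/P)\ln(1/\epsilon)-O(1)$.

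Second, let $\psi_1$ and $\psi_2$ be any two smooth solutions of period $T$ with average powers at most $P$. Join their inputs by a straight segment. The resulting solutions generate a family whose average power is at most $P$, by convexity. Integrating the periodic form of (4) along the segment gives

$$\|\psi_1(\xi)-\psi_2(\xi)\|_{L^2(0,T)}\le C\,e^{\beta\xi}\|\psi_1(0)-\psi_2(0)\|_{L^2(0,T)} \tag{24}$$

for every $\beta>P$ and all $\xi\ge0$, with no smallness assumption. The constant can be chosen uniformly for all such inputs with given bounds on their derivatives.

In a fiber with Kerr coefficient $\gamma$, Eq. (5) limits the asymptotic power gain per unit length to $2\gamma P_{\rm av}$, where $P_{\rm av}$ is the average optical power. The limit is independent of the waveform, the repetition rate and the magnitude of the anomalous dispersion.

For dn-waves, $P=E/K$ and the maximal rate is $\sqrt{1-k^2}$ [5]. At the modulus $k=0.7$ used in [1], these are $0.734$ and $0.714$. No waveform of the same average power could thus have raised the rate by more than 3%. For the cn-wave of [1], $k=0.92$ and $P=0.328$, so $G<0.165$. Over the reported distances, the factor $e^{2G\xi}$ amounts to 27 dB for the dn-wave ($\xi=4.33$) and less than 7 dB for the cn-wave ($\xi=4.85$). These figures omit the prefactor in (4), but they are consistent with the observed contrast between the two waves.

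*Conclusion.* We have shown that the average power is a sharp upper limit for the MI growth rate on every smooth bounded solution of the focusing NLSE. Among periodic waves, it is attained only by those that approach a plane wave. Cnoidal waves stay below half of this limit at every modulus.

The constant $C_\beta$ comes from a compactness argument and is not explicit, so the results allow faster transient amplification over short distances. They also concern the lossless equation. Quantitative bounds on the transient gain and the effect of weak dissipation remain open.
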